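\documentclass{amsart}
\usepackage{amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Rcal}{{\mathcal{R}}}
\newcommand{\Scal}{{\mathcal{S}}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\renewcommand{\o}{{}_{(1)}}
\renewcommand{\t}{{}_{(2)}}
\newcommand{\del}{{\partial}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The algebraic 7-sphere from one reflection formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Klim and Majid that the coordinate algebras $k[S^{2^n-1}]$ of the parallelizable spheres are Moufang Hopf coquasigroups. Multiplicativity of the norm gives, in one line, a formula relating left multiplication to the reflections of the sphere. One substitution in this formula gives the inverse property and a second gives the Moufang identity. At generic points these are the required axioms. There are no cases, and no theory of alternative algebras is used. We also prove their commutation relations for the vector fields spanning $g_2$, without the computer check on which their verification relied.
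\end{abstract}
\maketitle

\section{Introduction}

The unit octonions are the standard example of a Moufang loop which is not a group. Klim and Majid \cite{KM} gave this fact a Hopf-algebraic form. They defined Hopf coquasigroups, in which coassociativity is traded for stronger antipode axioms, and their central result \cite[Propositions~5.7 and~5.8]{KM} is that $k[S^{2^n-1}]$ is a Moufang Hopf coquasigroup. Their proof determines the signs by which basis elements fail to commute and associate and then compares the two sides of each axiom term by term. For the Moufang axiom this takes several pages of cases. Our goal is to obtain the same result from the multiplicativity of the norm with almost no computation. The field $k$ is arbitrary of characteristic not 2, and we explain at the end why the proof also works over $\Z$.

Existing methods already allow one to shorten \cite{KM}. One can pass to the functor of points, as Frabetti and Shestakov \cite{FS} do for general loops, and then quote the Moufang identities for composition algebras. This moves the work into the quoted result, for which we know two standard proofs. Both begin by finding the adjoints of the multiplication operators. One goes on to the alternative laws, the skew symmetry of the associator, flexibility and finally Moufang's associator calculation, see \cite[Sections~1.1--1.3]{Roos}. The other shows that conjugation reverses products and then transforms the inner product of a fourfold product with a test vector, see \cite[Chapter~1]{SV} and \cite[Chapters~6--7]{CS}. We need none of these intermediate steps. We start instead from
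\[ L_uL_v^{-1}L_u=L_{2\langle u,v\rangle u-v},\]
where $u,v$ have unit norm and $L$ denotes left multiplication. Putting $u=1$ gives the inverse property. Applying both sides to $u^{-1}$ identifies the subscript on the right as $(uv^{-1})u$, and this gives the Moufang identity with exactly the bracketing required.

The simplification lies in this order of deduction, and the ingredients are classical. Lemma~\ref{hurwitz} is due to Hurwitz \cite{Hur}. The displayed formula is equivalent to the left Moufang identity combined with the known expression for $xyx$ in a composition algebra, see for example \cite{McC}. Our second substitution is the loop theorists' observation that a left Bol loop with the right inverse property is Moufang, cf.\ \cite{Rob}. The closest argument known to us is that of Conway and Smith \cite{CS}, who obtain the middle Moufang law by showing that $(xy)(zx)$ depends only on $x$ and $yz$. For a broader study of loop structures on spheres over commutative rings, see \cite{Ber}.

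The paper is arranged as follows. Section~2 fixes notation and restates the composition law in terms of matrices. Section~3 proves that the sphere is a Moufang quasigroup, and Section~4 reads this at generic points to give the main result, Theorem~\ref{main}. Section~5, which is not needed for that theorem, proves the relations for $g_2$ in \cite[Theorem~6.14]{KM}. Section~6 comments on the ground ring. None of the proofs depends on a cited result.

\section{Preliminaries on composition algebras}

We use the twisted group algebras of Albuquerque and Majid \cite{AM}. Let $G=\Z_2^n$ and let $F:G\times G\to k^*$ obey $F(0,a)=F(a,0)=1$. The algebra $k_FG$ has basis $\{e_a\}_{a\in G}$, product $e_ae_b=F(a,b)e_{a+b}$ and unit $1=e_0$. For any commutative associative unital $k$-algebra $B$ we let $B_FG=B\tens k_FG$, and for $x=\sum_a x_ae_a$ and $y=\sum_a y_ae_a$ in $B_FG$ we set
\[ \langle x,y\rangle=\sum_a x_ay_a,\qquad q(x)=\langle x,x\rangle,\qquad \bar x=2x_0-x.\]
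Thus conjugation fixes $e_0$ and changes the sign of the other $e_a$. We write $L_x,R_x$ for the matrices of left and right multiplication by $x$, and $T$ for transposition. As in \cite{KM}, the only assumption on $F$ is the \emph{composition law}
\[ q(xy)=q(x)q(y),\qquad\forall x,y\in k_FG.\]

\begin{lemma}\label{hurwitz}
For all $B$ and all $x,y\in B_FG$,
\begin{equation}\label{H} L_x^TL_x=q(x)\,\id,\qquad L_x^TL_y+L_y^TL_x=2\langle x,y\rangle\,\id,\end{equation}
and likewise with $R$ in place of $L$. In particular, $q$ is multiplicative on $B_FG$.
\end{lemma}
\proof Over $k$, the composition law says that the symmetric matrices $L_x^TL_x$ and $q(x)\id$ have the same quadratic form, so they are equal. Polarising gives the second equation. This is bilinear, so it extends to $B_FG$, and $y=x$ recovers the first. The argument for $R$ is the same. \endproof

\section{The spheres as quasigroups}

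\begin{definition}\cite{KM}
A \emph{quasigroup} (meaning an inverse property loop) is a set with a product and an identity in which each $v$ has an inverse obeying $v^{-1}(vw)=w=(wv)v^{-1}$ for all $w$. It is \emph{Moufang} if $u(v(uw))=((uv)u)w$ for all $u,v,w$.
\end{definition}

Let $\Scal(B)=\{u\in B_FG\ |\ q(u)=1\}$. This set contains $1$ and is closed under products and conjugation. The next proposition is the heart of the paper.

\begin{proposition}\label{loop}
$\Scal(B)$ is a Moufang quasigroup with $v^{-1}=\bar v$.
\end{proposition}
\proof Let $u,v\in\Scal(B)$. By (\ref{H}) the square matrices $L_u,L_v$ are orthogonal. Multiplying the second equation in (\ref{H}) on the left by $L_u$ therefore gives
\begin{equation}\label{refl} L_uL_v^{-1}L_u=L_{2\langle u,v\rangle u-v}.\end{equation}
Putting $u=1$ gives $L_v^{-1}=L_{\bar v}$, and in the same way $R_v^{-1}=R_{\bar v}$. This is the inverse property.

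Now (\ref{refl}), with $\bar v$ in place of $v$, says that $u(v(uw))=pw$ for an element $p$ independent of $w$. Putting $w=\bar u$ gives $uv=p\bar u$, so $p=(uv)u$. This is the Moufang identity. \endproof

\begin{corollary}\label{cor}
For $u,v\in\Scal(B)$ we have
\[ u(vu)=(uv)u,\quad u(uv)=(uu)v,\quad u(vv)=(uv)v,\quad \overline{uv}=\bar v\bar u.\]
Moreover, $\bar e_a=F(a,a)e_a$ for all $a\in G$.
\end{corollary}
\proof The first two are the Moufang identity with one variable equal to $1$. For the third, substitute $\bar v=2v_0-v$ in $u(v\bar v)=(uv)\bar v$. For the fourth, multiply $v\,\overline{uv}=(\bar u(uv))\overline{uv}=\bar u$ on the left by $\bar v$. Finally, $\bar e_ae_a=1$ gives $F(a,a)=-1$ for $a\ne0$. \endproof

\section{The Hopf coquasigroups $k[S^{2^n-1}]$}

We write $\Delta f=f\o\tens f\t$, with summation understood. Repeated subscripts record the order in which $\Delta$ is applied.

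\begin{definition}\cite{KM}
A \emph{Hopf coquasigroup} is a unital associative algebra $A$ with algebra maps $\Delta:A\to A\tens A$, $\eps:A\to k$ and a linear map $S:A\to A$ such that, for all $f\in A$,
\begin{gather}
\eps(f\o)f\t=f=f\o\eps(f\t),\label{A1}\\
(Sf\o)f\t\o\tens f\t\t=1\tens f=f\o (Sf\t\o)\tens f\t\t,\label{A2}\\
f\o\o\tens (Sf\o\t)f\t=f\tens1=f\o\o\tens f\o\t (Sf\t).\label{A3}
\end{gather}
It is \emph{Moufang} if
\begin{equation}\label{A4} f\o f\t\t\o\tens f\t\o\tens f\t\t\t=f\o\o\o f\o\t\tens f\o\o\t\tens f\t.\end{equation}
It is \emph{flexible} if the first of the following holds, and \emph{alternative} if all three do:
\begin{equation}\label{A5}
\begin{aligned}
f\o f\t\t\tens f\t\o&=f\o\o f\t\tens f\o\t,\\
f\o f\t\o\tens f\t\t&=f\o\o f\o\t\tens f\t,\\
f\o\tens f\t\o f\t\t&=f\o\o\tens f\o\t f\t.
\end{aligned}
\end{equation}
Its \emph{coassociator} is the linear map $\Phi:A\to A^{\tens3}$ such that
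\begin{equation}\label{A6}(\Delta\tens\id)\Delta f=\Phi(f\o)\,(\id\tens\Delta)\Delta f\t.\end{equation}
\end{definition}

Let $k[S^{2^n-1}]$ be the polynomial algebra $k[x_a: a\in G]$ modulo $\sum_ax_a^2=1$.

\begin{theorem}\label{main}
$A=k[S^{2^n-1}]$ is a Moufang, flexible and alternative Hopf coquasigroup with
\[ \Delta x_c=\sum_{a+b=c}F(a,b)\,x_a\tens x_b,\qquad \eps x_a=\delta_{a,0},\qquad Sx_a=F(a,a)x_a\]
extended as algebra maps. Its coassociator is the algebra map given by
\begin{align*}
\Phi(x_d)=\sum\ & x_ax_{a'}\tens x_bx_{b'}\tens x_cx_{c'}\,F(a',a')F(b',b')F(c',c')\,F(a,b)F(a+b,c)\\
&\times F(c',b')F(b'+c',a')\,F(a+b+c,a'+b'+c'),
\end{align*}
where the sum is over $a+b+c+a'+b'+c'=d$.
\end{theorem}
\proof A point $s\in\Scal(B)$ is the same thing as an algebra map $A\to B$, $x_a\mapsto s_a$, which we write as $f\mapsto f(s)$. Let $x=\sum_ax_ae_a\in\Scal(A)$ be the generic point, and let $u,v,w$ be its copies in the first, second and third factors of a tensor power of $A$. The formulae for $\Delta,\eps,S$ are the coordinates of the points $uv,1,\bar x$, so they define algebra maps. For any $s,t\in\Scal(B)$,
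\begin{equation}\label{dict} f(st)=f\o(s)f\t(t),\qquad f(1)=\eps(f),\qquad f(\bar s)=(Sf)(s),\end{equation}
since in each case both sides are algebra maps in $f$ which agree on the $x_a$.

By (\ref{dict}), each axiom is the result of evaluating $f$ on an identity from Section~3:
\[
\begin{array}{ll}
(\ref{A1}):& 1x=x=x1,\\
(\ref{A2}):& \bar u(uv)=v=u(\bar uv),\\
(\ref{A3}):& (u\bar v)v=u=(uv)\bar v,\\
(\ref{A4}):& u(v(uw))=((uv)u)w,\\
(\ref{A5}):& u(vu)=(uv)u,\quad u(uv)=(uu)v,\quad u(vv)=(uv)v.
\end{array}
\]
For example, the two sides of (\ref{A4}) are
\begin{align*}
f(u(v(uw)))&=f\o(u)\,f\t\o(v)\,f\t\t\o(u)\,f\t\t\t(w),\\
f(((uv)u)w)&=f\o\o\o(u)\,f\o\o\t(v)\,f\o\t(u)\,f\t(w).
\end{align*}

It remains to find $\Phi$. With $s=(uv)w$ and $t=u(vw)$, equation (\ref{A6}) reads $f(s)=\Phi(f\o)f\t(t)$. This is solved by $\Phi(f)=f(s\bar t)$, because $(s\bar t)t=s$. Conversely, any solution obeys
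\[ f(s\bar t)=f\o(s)\,(Sf\t)(t)=\Phi(f\o\o)\,(f\o\t Sf\t)(t)=\Phi(f)\]
by (\ref{A3}). The stated sum is the $d$-th coordinate of $s\bar t=((uv)w)((\bar w\bar v)\bar u)$. \endproof

\section{Vector fields on $k[S^{2^n-1}]$ and the Lie algebra $g_2$}

Here $i,j,l,m$ denote nonzero elements of $G$. Since $F(a,b)^2=q(e_ae_b)=1$, there are signs $\phi,\Rcal$ with $(e_ae_b)e_c=\phi(a,b,c)e_a(e_be_c)$ and $e_ae_b=\Rcal(a,b)e_be_a$. Put
\[ \psi(i,j,a)=3\phi(i,j,a)-1-2\Rcal(i+j,a),\qquad \gamma(i,j,a)=F(i,j)F(a,i+j)\psi(i,j,a).\]
The vector fields studied in \cite[Section~6]{KM} are
\[ \del^i=-\sum_aF(a,i)\,x_{i+a}\frac{\del}{\del x_a},\qquad D_{ij}=\sum_a\gamma(i,j,a)\,x_{i+j+a}\frac{\del}{\del x_a}.\]
The span of the $\del^i$ carries the Mal'tsev bracket $\del^i\times\del^j=2F(i,j)\del^{i+j}$ for $i\ne j$, with $\del^i\times\del^i=0$, and the Yamaguti bracket
\[ [\xi,\eta,\zeta]=\xi\times(\eta\times\zeta)+\eta\times(\zeta\times\xi)-\zeta\times(\xi\times\eta).\]

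We compute the commutators by means of the standard operators on $k_FG$,
\[ d_{x,y}z=[[x,y],z]-3(x,y,z),\qquad (x,y,z)=(xy)z-x(yz).\]
That these are derivations is classical \cite[Chapter~III]{Sch}, see also \cite{LPR}, and their relations have been used for twisted group algebras in \cite{Bas}. We include a proof which, like that of Proposition~\ref{loop}, recognises an operator as a left multiplication and then identifies it at one point.

\begin{lemma}\label{der}
The associator $(x,y,z)$ is alternating, and $d_{x,y}$ is a derivation of $k_FG$ whose matrix is skew-symmetric.
\end{lemma}
\proof Taking $y=1$ in (\ref{H}) gives $L_x^T=L_{\bar x}$. Hence $L_x^2=2x_0L_x-q(x)\id$ is a left multiplication, and its value at $1$ shows that it is $L_{xx}$. The same holds for $R$. So the associator is alternating, and the space $\mathcal L$ of left multiplications is closed under the anticommutator $\{\ ,\ \}$. The first of these facts gives
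\[ [L_x,L_y]z=[x,y]z-2(x,y,z),\qquad [R_x,L_y]z=(x,y,z).\]
Writing $c=[x,y]$, we deduce that
\[ 2d_{x,y}=3[L_x,L_y]-(L_c+2R_c),\qquad [L_c+2R_c,L_z]=L_{[c,z]}.\]
The second fact gives
\[ [[L_x,L_y],L_z]=\{L_x,\{L_y,L_z\}\}-\{L_y,\{L_x,L_z\}\}\in\mathcal L.\]
Thus $[d_{x,y},L_z]\in\mathcal L$. Since $d_{x,y}1=0$, evaluation at $1$ shows that this operator is $L_{d_{x,y}z}$, which is the Leibniz rule. Finally, $[L_x,L_y]^T=[L_{\bar y},L_{\bar x}]=-[L_x,L_y]$, while $L_c,R_c$ are skew because $c_0=0$. \endproof

\begin{lemma}\label{coeff}
The operator $d_{ij}=d_{e_i,e_j}$ obeys $d_{ij}e_a=-\gamma(i,j,a)e_{i+j+a}$. The coefficient vanishes if $i=j$, $a=0$ or $a=i+j$.
\end{lemma}
\proof If $i=j$ then $d_{ij}=0$ and $\psi=3-1-2=0$, as the associator is alternating. Let $i\ne j$. Applying (\ref{H}) to the vector $1$ shows that distinct basis elements other than $e_0$ anticommute. So $[e_i,e_j]=2F(i,j)e_{i+j}$, and
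\[ d_{ij}e_a=F(i,j)F(i+j,a)\big(2-2\Rcal(i+j,a)-3+3\phi(i,j,a)\big)e_{i+j+a}.\]
The bracket is $\psi(i,j,a)$. It vanishes for $a=0$ and $a=i+j$, because $d_{ij}$ kills $1$ and is skew. For all other $a$ we have $F(i+j,a)=-F(a,i+j)$. \endproof

\begin{theorem}\label{g2}
The $\del^i$ and $D_{ij}$ are derivations of $k[S^{2^n-1}]$ and obey
\begin{gather*}
[D_{ij},\del^l]=-\tfrac12[\del^i,\del^j,\del^l]=\gamma(i,j,l)\,\del^{i+j+l},\\
[D_{ij},D_{lm}]=\gamma(i,j,l)\,D_{i+j+l,m}-\gamma(i,j,m)\,D_{i+j+m,l},
\end{gather*}
where a term with a zero index has zero coefficient and is omitted. In particular, the $D_{ij}$ span a Lie algebra.
\end{theorem}
\proof For a skew matrix $M$, let $V(M)$ be the derivation which acts on the $x_a$ as $M$ acts on the $e_a$. It kills $\sum_ax_a^2$, so it is defined on $k[S^{2^n-1}]$, and $V$ preserves commutators, as one sees on generators. By the definitions and Lemma~\ref{coeff},
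\[ \del^i=-V(R_{e_i}),\qquad D_{ij}=-V(d_{ij}).\]
The operators $R_z$ and $d_{y,z}=-d_{z,y}$ are built from the product, so every derivation $d$ obeys
\[ [d,R_z]=R_{dz},\qquad [d,d_{y,z}]=d_{dy,z}-d_{dz,y}.\]
Take $d=d_{ij}$, insert Lemma~\ref{coeff} and apply $V$. This gives both commutators.

For the Yamaguti bracket, note that $e_i\mapsto\del^i$ carries the commutator to $\times$. The cyclic sum of $[x,[y,z]]$ is minus the alternating sum of the six associators of $x,y,z$, and so equals $-6(x,y,z)$. Hence
\[ [x,[y,z]]+[y,[z,x]]-[z,[x,y]]=-6(x,y,z)+2[[x,y],z]=2d_{x,y}z,\]
and Lemma~\ref{coeff} gives $[\del^i,\del^j,\del^l]=-2\gamma(i,j,l)\del^{i+j+l}$. \endproof

This is \cite[Theorem~6.14]{KM}. For $n=3$ and characteristic not $2,3$, the identification of the resulting Lie algebra with $g_2$ is, here as there, the classical fact that the $d_{x,y}$ span the derivations of the octonions \cite{Sch}.

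\section{Concluding remarks}

The proof of Theorem~\ref{main} divides by $2$ only in Lemma~\ref{hurwitz}, and that lemma lifts to the integers. Indeed $F=\pm1$, so we may regard the $L_{e_a}$ as signed permutation matrices over $\Z$, and these are orthogonal. For $a\ne b$ the entries of $L_{e_a}^TL_{e_b}+L_{e_b}^TL_{e_a}$ lie in $\{0,\pm1,\pm2\}$. They vanish in $k$, hence in $\Z$. The same applies to $R$. Expanding $x$ and $y$ in the basis now gives both equations (\ref{H}) over every commutative ring. Theorem~\ref{main} therefore holds for $\Z[S^7]$, as noted in \cite{KM}, and over any commutative ground ring, including those of characteristic~2.

\end{document}
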